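\documentclass[prc,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Convergent path integral representation of the dynamic structure factor.\\
Soft-sphere fermions at a cost independent of the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a path integral representation, with a proved error bound, for the spin-resolved dynamic structure factor (DSF) of 3D fermions with the soft-sphere potential $r^{-n}$. For a finite system it holds at every density, temperature and hardness, and it corrects the formula proposed by Filinov, Levashov and Larkin.

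For $n>3$ and arbitrary coupling strength we pass to the thermodynamic limit. We prove that the fugacity expansion of the real-time density correlation function converges uniformly in the volume. Its radius is at least an inverse power of the time $t$, namely $t^{-3}$ for $n\ge5$. Up to an overall sign, each coefficient is obtained from integrals over connected ring polymers with a positive weight. Within half that radius, a Monte Carlo method reaches accuracy $\varepsilon$ in $\varepsilon^{-O(1+|t|/\beta\hbar)}$ operations, including the discretization of paths. This cost does not involve the number of particles. Its exponent is linear in time, whereas for the usual continuation of imaginary-time data it is exponential in time.
\end{abstract}

\maketitle

\section{Introduction}

The dynamic structure factor (DSF) is the Fourier transform of the density--density correlation function, and it is the quantity measured in inelastic neutron and x-ray scattering. For correlated fermions at finite temperature, the standard first-principles method is path integral Monte Carlo (PIMC) followed by analytic continuation \cite{dornheim18,dornheim22,chuna26}.

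That method meets two obstacles. The fermionic sign problem makes its cost exponential in the particle number $N$. In addition, the data are continued along a strip of width $\beta\hbar$. In the worst case only a fraction of order $e^{-\pi|t|/\beta\hbar}$ of their correct digits survives at real time $t$ \cite{trefethen}. Accuracy $\varepsilon$ then costs a power of $1/\varepsilon$ whose exponent grows exponentially with $t$.

Filinov, Levashov and Larkin \cite{FLL} proposed to read the DSF of soft-sphere fermions directly from a Wigner path integral. They start from the symmetrized correlation function, which contains two complex-time propagators, and reduce it to an energy histogram. Their treatment of the potential and of exchange is approximate. As we show in Section~\ref{sec:dsf}, the reduction to a histogram is also incorrect.

Another approach is the fugacity (virial) expansion of the DSF, whose first orders have been calculated for classical \cite{miyazaki} and quantum \cite{hu,liu} gases. Ginibre \cite{ginibre} proved convergence for static quantities. Ruelle \cite{ruelle} deduced from this, by continuation from imaginary time, that time-dependent Green functions have a thermodynamic limit at small fugacity. For classical hard spheres, real-time expansions are controlled up to a fraction of the mean free time \cite{BLLS}. We know of no convergence theorem for the real-time expansion of a continuum quantum gas with a radius polynomial in $1/t$. The usual locality tools do not apply directly: the recent Lieb--Robinson bound for continuum fermions \cite{lemm} concerns smooth potentials in one dimension.

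Rossi et al.\ \cite{rossi} observed that a convergent connected series can be sampled in polynomial time despite fermionic signs. Rigorous real-time algorithms are known on lattices. Wild and Alhambra \cite{wild} treat spin systems, with an exponent of $1/\varepsilon$ that is exponential in $t$. Zhao, Marvian and Tong \cite{zhao} reach cost $\varepsilon^{-2}$, up to logarithms and a polynomial in the system size, for weakly interacting lattice fermions in a Gaussian initial state. Their coupling must be below an inverse power of $t$. Both works require bounded local interactions.

In this paper we keep the starting point of Ref.~\cite{FLL} and obtain three results. The first is an exact path integral representation of the DSF for the model of that work, with a geometrically decreasing error. The second, which is the main one, is the convergence of the real-time fugacity expansion for $n>3$, at any coupling and uniformly in the volume. For $n\ge5$ it reaches times proportional to the flight time between neighboring particles. The third is a Monte Carlo method for this regime whose cost is independent of $N$ and whose exponent is linear in $t$.

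Section~\ref{sec:dsf} defines the DSF. Section~\ref{sec:prop} expresses the product of propagators through imaginary times, and Section~\ref{sec:loops} gives the path integrals. The results are collected in Section~\ref{sec:res} and discussed in Section~\ref{sec:disc}. The appendixes contain the estimates on paths, the cluster expansion and the Monte Carlo method.

\section{Two-time representation of the dynamic structure factor}\label{sec:dsf}

We consider spin-$1/2$ fermions of mass $m_a$ with the pair potential $\phi_0(\sigma/r)^n$. Energy, time and length are measured in units of $1/\beta$, $\beta\hbar$ and $\hbar(\beta/m_a)^{1/2}$. Then
\begin{equation}
H=K+U,\qquad K=-\tfrac12\sum_a\nabla_a^2,\qquad U=\sum_{a<a'}\phi(|q_a-q_{a'}|),\qquad \phi(r)=(\ell/r)^n ,
\end{equation}
where $\ell=\sigma(\beta\phi_0)^{1/n}$ may have any positive value. The sum $K+U$ is understood as a sum of quadratic forms. Throughout, $C$ denotes positive constants that depend only on $n$.

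Let $\rho_k=\sum_a\alpha_a e^{-\ii k\cdot q_a}$, where $\alpha_a\in[-1,1]$ depends only on the spin of particle $a$. The choices $(\alpha_\uparrow,\alpha_\downarrow)=(1,1)$ and $(1,0)$ give the total and the same-spin DSF. The opposite-spin DSF is a linear combination of these two.

For $N$ particles in a periodic cell (with the minimum image convention) or in a box, put
\begin{equation}
\cN(z,z')=\Tr_N\big(\rho_k e^{-zH}\rho_k^\dagger e^{-z'H}\big),\qquad Z_N(b)=\Tr_Ne^{-bH},\qquad
F_N(t)=\frac{\cN(\frac12-\ii t,\frac12+\ii t)}{NZ_N(1)} .
\end{equation}
The symmetrized DSF considered in Ref.~\cite{FLL} is
\begin{equation}\label{lehmann}
S(k,\omega)=\int\dd t\,e^{-\ii\omega t}F_N(t)=\frac{2\pi}{NZ_N(1)}\sum_{\mu,\mu'}e^{-(E_\mu+E_{\mu'})/2}\,|\langle\mu'|\rho_k^\dagger|\mu\rangle|^2\,\delta(\omega-E_{\mu'}+E_\mu).
\end{equation}
The measured DSF is $e^{\omega/2}S$. Since $H$ has a real eigenbasis, $S$ is even in $\omega$.

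The final formula of Ref.~\cite{FLL} is an integral of $|\langle\overline Q|\delta(\omega-H)e^{-H/2}|\widetilde Q\rangle|^2$. It vanishes for $\omega<0$ and shifts when a constant is added to $H$, so it cannot equal (\ref{lehmann}). The reason is that the Fourier transform of the product of two propagators is the convolution of their transforms, whereas that formula uses their product.

For the thermodynamic limit we take a cube $\Lambda$ with Dirichlet walls and fugacity $\zeta$, and define
\begin{equation}\label{Xi}
\Xi(z,z')=\sum_{N\ge0}\zeta^N\Tr_N\big(e^{h\rho_k}e^{-zH}e^{h'\rho_k^\dagger}e^{-z'H}\big),\qquad
G_\Lambda(z,z')=\frac1{|\Lambda|}\,\partial_h\partial_{h'}\ln\Xi\,\Big|_{h=h'=0}.
\end{equation}
The connected correlation function per unit volume is $F_\Lambda(t)=G_\Lambda(\frac12-\ii t,\frac12+\ii t)$, and its infinite-volume limit is denoted by $F(t)$. At small fugacity the density is $2\zeta(2\pi)^{-3/2}$ to first order, so errors will be measured relative to $\zeta$.

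In a finite system $S$ is a sum of $\delta$ functions, so a resolution must be specified. We use
\begin{equation}\label{window}
S_{t_*}(k,\omega)=\int_{-t_*}^{t_*}\dd t\,\Big(1-\frac{|t|}{t_*}\Big)e^{-\ii\omega t}F(t),
\end{equation}
and likewise for $F_N$. This is the DSF convolved with the nonnegative Fej\'er kernel, whose width is of order $1/t_*$.

\section{Imaginary-time representation of the product of propagators}\label{sec:prop}

Ordinary PIMC evaluates (\ref{Xi}) only on the line $z+z'=1$, which leads to the strip. Each propagator, however, is analytic in a whole half-plane, as has long been used in reaction rate theory \cite{miller}. We therefore leave that line. For a given $t$ set
\begin{equation}\label{curve}
\tau=(1+16t^2)^{1/2},\qquad z_\pm(x)=\frac14+\frac\tau4\,\frac{1\pm x}{1\mp x},\qquad |x|<1 .
\end{equation}
Both functions have real part greater than $1/4$. They take the physical values $\frac12\mp\ii t$ at
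\[
x_t=\frac{1-4\ii t-\tau}{1-4\ii t+\tau},\qquad |x_t|^2=\frac{\tau-1}{\tau+1}.
\]
For $x\in[-\frac12,\frac12]$ both are real, and $1\le z_++z_-\le2\tau$. The distance of $x_t$ from the unit circle is of order $1/\tau$. In the conformal image of the strip the corresponding distance is exponentially small in $t$.

To pass from real $x$ to $x_t$ we use rational interpolation of a classical type \cite{walsh}.

\begin{lemma}\label{lem:quad}
Let $f$ be analytic in the unit disc with $|f|\le\cM$. For $J\ge1$ and $l=0,\dots,J$ put
\[
x_l=\frac lJ-\frac12,\qquad B_l(x)=\frac{x-x_l}{1-x_lx},\qquad
c_l(\xi)=\big(1-|B_l(\xi)|^2\big)\prod_{l'\ne l}\frac{B_{l'}(\xi)}{B_{l'}(x_l)} .
\]
Then for $|\xi|<1$
\begin{equation}\label{interp}
\Big|f(\xi)-\sum_lc_l(\xi)f(x_l)\Big|\le\cM e^{-(J+1)(1-|\xi|^2)/6},\qquad \sum_l|c_l(\xi)|\le7^J .
\end{equation}
If also $|f|\le\cM e^{-g}$ on $[-\frac12,\frac12]$ with $g\ge0$, then
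\begin{equation}\label{twoconst}
|f(\xi)|\le2\cM e^{-g(1-|\xi|^2)/18}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\prod_lB_l$. By the residue theorem,
\[
f(\xi)-\sum_lc_l(\xi)f(x_l)=\frac{B(\xi)}{2\pi\ii}\oint_{|x|=1}\frac{f(x)}{B(x)}\,\frac{(1-|\xi|^2)\,\dd x}{(x-\xi)(1-\bar\xi x)} .
\]
On the circle $|B|=1$, and the last factor gives the Poisson kernel. The right side is thus at most $\cM|B(\xi)|$ in modulus. The first inequality follows from
\[
1-|B_l(\xi)|^2=\frac{(1-|\xi|^2)(1-x_l^2)}{|1-x_l\xi|^2}\ge\frac{1-|\xi|^2}3 .
\]
Since $|B_{l'}(x_l)|\ge4|l-l'|/(5J)$, we have
\[
\sum_l|c_l|\le\Big(\frac{5J}4\Big)^J\sum_l\frac1{l!\,(J-l)!}\le\Big(\frac{5e}2\Big)^J\le7^J .
\]
Inequality (\ref{twoconst}) is trivial for $g<3$. For $g\ge3$ it follows from (\ref{interp}) with $J=\lfloor g/3\rfloor$.
\end{proof}

Let $D$ be the disc $|x|<r$ with $r^2=1-1/(2\tau)$. Then $1-|x_t/r|^2\ge1/(2\tau)$. Applying the lemma to $f(rx)$, we find for every $f$ analytic and bounded by $\cM$ in $D$ that
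\begin{equation}\label{quad}
\Big|f(x_t)-\sum_{l=0}^Jc_l\,f(rx_l)\Big|\le\cM e^{-J/(12\tau)},\qquad c_l=c_l(x_t/r).
\end{equation}
The nodes correspond to the real pairs $s_l=z_+(rx_l)$, $s_l'=z_-(rx_l)$. These pairs and the weights $c_l$ depend only on $t$ and $J$.

\section{Path integral representation of the cluster coefficients}\label{sec:loops}

Let $s,s'>0$ and $b=s+s'$. In the Feynman--Kac formula a permutation cycle of length $j$ becomes a Brownian loop $q$ of duration $jb$ with one spin value \cite{ginibre}. The loop consists of $j$ \emph{strands} $q_a(u)$, $0\le u\le b$, one for each particle. Let $W^{b}_{xy}$ be the unnormalized Wiener measure on paths from $x$ to $y$ of duration $b$. Then
\begin{equation}\label{FK}
\Xi(s,s')=\sum_{p\ge0}\frac1{p!}\int\prod_{i=1}^p\mu(\dd q_i)\,
\exp\Big(-\sum_{i\le i'}V_{ii'}+h\rho_k(0)+h'\rho_k^\dagger(s)\Big),
\end{equation}
\[
\mu(\dd q)=\sum_{\rm spin}\sum_{j\ge1}\frac{(-1)^{j-1}\zeta^j}{j}\int\dd x\,W^{jb}_{xx}(\dd q),
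\]
with all loops confined to $\Lambda$. Here $\rho_k(u)$ is evaluated at the positions $q_a(u)$. The action $V_{ii'}\ge0$ is the sum of $\int_0^b\phi(|q_a(u)-q_{a'}(u)|)\,\dd u$ over pairs of distinct strands, one from loop $i$ and one from loop $i'$.

As a formal series in $\zeta$, $\ln\Xi$ is Mayer's sum over connected graphs of loops, with a factor $e^{-V_{ii'}}-1$ on each bond. We group the graphs by their minimal spanning trees \cite{penrose}. Fix an order of all bonds. For a tree $\cT$, let $E(\cT)$ consist of the bonds outside $\cT$ that come later than every bond on the path in $\cT$ joining their ends. The connected graphs with minimal spanning tree $\cT$ are exactly those between $\cT$ and $\cT\cup E(\cT)$. Their sum, times the self-interaction factors, equals $(-1)^{p-1}I_\cT$, where
\begin{equation}
I_\cT=\prod_{e\in\cT}\big(1-e^{-V_e}\big)\prod_{e\in E(\cT)}e^{-V_e}\prod_ie^{-V_{ii}}\in[0,1].
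\end{equation}
For $m$ particles in $p$ loops the exchange sign is $(-1)^{m-p}$. All terms of order $\zeta^m$ therefore carry the same sign $(-1)^{m-1}$, as in a classical repulsive gas \cite{groeneveld}. In infinite volume the coefficient of $\zeta^m$ in $G_\Lambda(s,s')$ becomes
\begin{equation}\label{am}
a_m(s,s')=(-1)^{m-1}\sum_{p=1}^m\frac1{p!}\sum_{j_1+\dots+j_p=m}\ \sum_{\rm spins}\ \prod_{i=1}^p\frac1{j_i(2\pi j_ib)^{3/2}}\sum_\cT\mathbb E\int\dd y_2\cdots\dd y_p\;I_\cT\,O .
\end{equation}
The expectation is over independent Brownian bridges giving the shapes of the loops, and $y_i$ is the base point of loop $i$, with $y_1=0$. The observable is $\rho_k(0)\rho_k^\dagger(s)$. By isotropy it may be replaced with
\begin{equation}\label{obs}
O=\sum_{a,a'}\alpha_a\alpha_{a'}\frac{\sin(|k|\,|q_a(0)-q_{a'}(s)|)}{|k|\,|q_a(0)-q_{a'}(s)|}.
\end{equation}
This is the observable used in Ref.~\cite{FLL}, now integrated against an exact positive weight.

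For $n>3$, Appendix~\ref{app:mc} shows that (\ref{am}) converges absolutely. In a finite cube the integrand has one more factor: the measure of the translations that place the cluster inside $\Lambda$, divided by $|\Lambda|$. This factor lies in $[0,1]$ and tends to $1$. By dominated convergence, the finite-volume coefficients tend to (\ref{am}).

\section{Results}\label{sec:res}

\subsection{The dynamic structure factor of a finite system}

\begin{theorem}\label{thm:fin}
Let $n>0$, and let $N$, the density and the temperature be arbitrary. Put $\tau_*=(1+16t_*^2)^{1/2}$. Then
\begin{equation}
S_{t_*}(k,\omega)=\frac1{NZ_N(1)}\int_{-t_*}^{t_*}\dd t\,\Big(1-\frac{|t|}{t_*}\Big)e^{-\ii\omega t}\sum_{l=0}^Jc_l\,\cN(s_l,s_l')+R,
\qquad |R|\le t_*N\frac{Z_N(1/2)}{Z_N(1)}\,e^{-J/(12\tau_*)} .
\end{equation}
\end{theorem}

\begin{proof}
We have $H\ge0$, $\|\rho_k\|\le N$ and $\Rea z_\pm>1/4$. The Schwarz inequality for the trace gives $|\cN(z_+(x),z_-(x))|\le N^2Z_N(1/2)$. Apply (\ref{quad}) at each $t$ and integrate.
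\end{proof}

Each $\cN(s_l,s_l')$ is an ordinary antisymmetrized path integral over $N$ ring polymers, at an inverse temperature between $1$ and $2\tau_*$. The theorem includes the hardness $n=0.2$ used in Ref.~\cite{FLL}. It does not remove the sign problem of these path integrals.

\subsection{The dynamic structure factor of the ideal system}

The term $m=1$ provides a check. Formula (\ref{am}) gives
\[
a_1=(\alpha_\uparrow^2+\alpha_\downarrow^2)(2\pi b)^{-3/2}\exp\big(-k^2ss'/2b\big).
\]
At the physical point $b=1$ and $ss'=\frac14+t^2$. Hence, to first order in $\zeta$,
\[
S(k,\omega)=\frac{\zeta(\alpha_\uparrow^2+\alpha_\downarrow^2)}{2\pi|k|}\exp\Big(-\frac{k^2}8-\frac{\omega^2}{2k^2}\Big).
\]
This is the familiar Gaussian, which is also quoted in Ref.~\cite{FLL} for uncorrelated point scatterers.

\subsection{The dynamic structure factor of the strongly coupled system}

For $n>3$ define
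\begin{equation}\label{L0}
L_0=A\max\big\{\tau,\ \ell\,\tau^{2/(n-3)}\big\},\qquad \zeta_*(t)=c\,L_0^{-3}.
\end{equation}
The large constant $A$ and the small constant $c$ depend only on $n$ and are fixed in the appendixes.

\begin{theorem}\label{thm:main}
Let $n>3$, $\ell>0$ and $t\in\mathbb R$. For every cube $\Lambda$ of side at least $L_0$, and for all complex parameters with $|\zeta|\le\zeta_*$, $|h|,|h'|\le1$ and $x\in D$, the function $\Xi(z_+(x),z_-(x))$ is nonzero and
\begin{equation}\label{lnXi}
|\ln\Xi|\le|\Lambda|/L_0^3 .
\end{equation}
The coefficients $a_m(z_+(x),z_-(x))$ extend analytically to $D$, where $|a_m|\le c^{-1}\zeta_*^{1-m}$. For $|\zeta|<\zeta_*$ the limit $F(t)$ exists and
\begin{equation}\label{series}
F(t)=\sum_{m\ge1}a_m(\tfrac12-\ii t,\tfrac12+\ii t)\,\zeta^m .
\end{equation}
For $|\zeta|\le\zeta_*/2$ and all $J,m_*\ge1$,
\begin{equation}\label{rep}
\Big|F(t)-\sum_{l=0}^Jc_l\sum_{m=1}^{m_*}\zeta^ma_m(s_l,s_l')\Big|\le\frac{2|\zeta|}c\Big[\Big(\frac{|\zeta|}{\zeta_*}\Big)^{m_*}+e^{-J/(12\tau)}\Big].
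\end{equation}
\end{theorem}

\begin{proof}
The absence of zeros and (\ref{lnXi}) are proved in Appendix~\ref{app:cl}. Cauchy's inequality in $h$, $h'$ and $\zeta$ then bounds the $m$th coefficient of $G_\Lambda$ by $L_0^{-3}\zeta_*^{-m}=c^{-1}\zeta_*^{1-m}$, uniformly in $\Lambda$ and $x\in D$. These coefficients converge for $x\in[-\frac12,\frac12]$ by Section~\ref{sec:loops}. By Vitali's theorem they converge throughout $D$, which proves (\ref{series}).

The tail $m>m_*$ of the series is bounded by the first term in (\ref{rep}). The partial sum is bounded by $2|\zeta|/c$ in $D$, and (\ref{quad}) applied to it gives the second term.
\end{proof}

Since $\zeta_*$ decreases with $|t|$, the condition $|\zeta|\le\zeta_*(t_*)/2$ allows (\ref{rep}) to be inserted in (\ref{window}). This gives the path integral representation of the DSF in the thermodynamic limit.

For $n\ge5$ and fixed $\ell$, the radius $\zeta_*$ is of order $\tau^{-3}$. The condition then says that a cube of side proportional to $v_Tt$, with $v_T$ the thermal velocity, contains few particles on average. No expansion in the potential is made. Taking $m_*=2$ and $J\to\infty$ shows that the second-order virial approximation has error $O(\zeta^3\tau^6)$ in this case.

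In the next theorem, an operation is an arithmetic operation on real numbers, the evaluation of an elementary function, or the drawing of a uniform random number.

\begin{theorem}\label{thm:mc}
Let $n>3$ and $0<\varepsilon\le1/2$.

(a) If $0<\zeta\le\zeta_*(t)/2$, the method of Appendix~\ref{app:mc} returns $F(t)$ with root mean square error at most $\varepsilon\zeta$ in at most $\varepsilon^{-C\tau}$ operations. If $0<\zeta\le\zeta_*(t_*)/2$, it returns $S_{t_*}(k,\omega)$ with root mean square error at most $\varepsilon\zeta t_*$ in at most $\varepsilon^{-C\tau_*}$ operations.

(b) If $0<\zeta\le\zeta_*(0)/2$, then $F(t)$ exists for every $t$. It can be computed with root mean square error at most $\varepsilon\zeta$ in at most $\varepsilon^{-C\exp(\pi|t|)}$ operations.

The constant $C$ does not depend on $k$, $\omega$, $\zeta$ or $\ell$.
\end{theorem}

Part (b) is the usual continuation along the strip, with the dependence on $N$ removed. The existence statement in it follows Ruelle's argument \cite{ruelle}. Part (a) lowers the exponent from $e^{\pi|t|}$ to $\tau$, and it relies on Theorem~\ref{thm:main}.

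\section{Discussion}\label{sec:disc}

The DSF of soft-sphere fermions has been expressed through imaginary-time path integrals with explicit weights and a controlled error. Two ingredients were used. Ring polymers longer than $\beta\hbar$ replace the strip by a half-plane. A cluster expansion at complex times keeps the logarithm of the partition function analytic along the continuation. Together they give a cost that is independent of the number of particles and polynomial in the inverse accuracy at fixed resolution.

The scope of the results is limited in several ways. Theorems~\ref{thm:main} and~\ref{thm:mc} require low density and an integrable tail, $n>3$. For softer potentials, including $n=0.2$ and the Coulomb case, only Theorem~\ref{thm:fin} is proved. The cost in Theorem~\ref{thm:mc}(a) is still exponential in $t$, and the time window is shorter than the mean free time. The constants produced by the proofs are far too crude to delimit a practical range of densities, so the theorems should be read as statements about scaling. No simulations have been performed.

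\appendix

\section{Estimates for Brownian loops}\label{app:paths}

In the appendixes $n>3$, $L\in[L_0,2L_0]$ and $1\le b\le2\tau$. We take $A$ large enough that $\gamma=L^2/(256\tau)\ge8$ and $b\phi(L)\le1$.

For a path, let $\nu$ be the largest number of non-overlapping time intervals over each of which the displacement exceeds $L/4$ in the maximum norm. For a loop, let $w$ be the sum of $\nu+1$ over its strands.

We mark \emph{anchors} on each strand. The first is its initial point. Each further anchor is the first later point at distance at least $L/3$, in the maximum norm, from the preceding anchor. A strand has at most $\nu+1$ anchors, and the cubes of half-side $L/3$ around them cover it. The same holds if the construction is applied to a finite set of beads on the strand.

\begin{lemma}\label{lem:loop}
For $0\le\theta\le\gamma/2$ and $j\ge1$,
\begin{equation}\label{loopbound}
\int W^{jb}_{xx}(\dd q)\,e^{\theta w(q)}\le(\pi b)^{-3/2}e^{6\theta j}.
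\end{equation}
\end{lemma}

\begin{proof}
Run a free Brownian motion for time at most $2\tau$. Consider its successive exits from cubes of half-side $L/8$, each centered at the previous exit point. Every interval counted by $\nu$ contains an exit time in its interior. The first exit time $u_1$ satisfies
\[
\mathbb Ee^{-\lambda u_1}\le\frac3{\cosh(\sqrt{2\lambda}\,L/8)} .
\]
With $\sqrt{2\lambda}=L/(16\tau)$, the strong Markov property and Markov's inequality give $\mathbb P(\nu\ge i)\le e^\gamma(6e^{-2\gamma})^i$. Hence $\mathbb Ee^{\gamma\nu}\le e^{2\gamma}$. By Jensen's inequality, $\mathbb Ee^{\theta'(\nu+1)}\le e^{3\theta'}$ for $0\le\theta'\le\gamma$.

Put $Q(x,y)=\int W^b_{xy}(\dd q)\,e^{\theta(\nu+1)}$. Then $\int Q(x,y)\,\dd y\le e^{3\theta}$. To bound $Q$ pointwise, split the path at time $b/2$. The value of $\nu+1$ is at most the sum of its values on the two halves. Under $W^b_{xy}$, the first half and the reversed second half each have density at most $(\pi b)^{-3/2}$ with respect to free Brownian motion. The Schwarz inequality gives $Q(x,y)\le(\pi b)^{-3/2}e^{6\theta}$.

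The left side of (\ref{loopbound}) is $Q^j(x,x)$. Use the pointwise bound for one factor and the integral bound for the others.
\end{proof}

\section{Cluster expansion at complex times}\label{app:cl}

Here we prove (\ref{lnXi}). Decoupling by Dirichlet walls is due to Glimm, Jaffe and Spencer \cite{GJS}. Transferring decay from real to complex times by analyticity is a known device for heat kernels \cite{coulhon}. We apply it to polymer weights. This works because a polymer weight can be written with only exponentially many terms for each tree, each bounded at complex times.

\subsection{Polymers}

Choose $L\in[L_0,2L_0]$ dividing the side of $\Lambda$, and cut $\Lambda$ into cubic cells of side $L$. A bond is any pair of distinct cells. For a set $X$ of cells and a graph $\Gamma$ on $X$, let $\Xi_X(\Gamma)$ be (\ref{Xi}) for the following system.
\begin{itemize}
\item The particles are confined to the union of the cells in $X$.
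\item A Dirichlet wall is placed on every face between two cells that are not joined in $\Gamma$.
\item Two particles interact only when they are in the same cell or in cells joined in $\Gamma$.
\end{itemize}
The complete graph on all cells gives $\Xi$. Moreover, $\Xi_X(\Gamma)$ factorizes exactly over the connected components of $\Gamma$.

Apply inclusion--exclusion to all bonds, and group the connected graphs by minimal spanning trees as in Section~\ref{sec:loops}. Summing over the bonds in $E(\cT)$ switches them on again. We obtain
\begin{equation}
\Xi=\sum_{\{X_i\}\ {\rm disjoint}}\ \prod_i\Phi(X_i),\qquad
\Phi(X)=\sum_{\cT\ {\rm on}\ X}\ \sum_{\cT'\subset\cT}(-1)^{|\cT\setminus\cT'|}\,\Xi_X\big(\cT'\cup E(\cT)\big)
\end{equation}
for $|X|\ge2$, with $\Phi(X)=\Xi_X-1$ for a single cell. The vacuum terms cancel, so we may write $\Phi(X)=\sum_\cT\sum_{N\ge1}\zeta^N\Phi_N(\cT)$.

We work in the larger disc $D'$ defined by $|x|^2<1-1/(4\tau)$. There $\Rea z_\pm>1/4$ and $|z_\pm|<5\tau^2$.

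\subsection{The tail of the potential}

Let $N_\Delta$ be the number of particles in cell $\Delta$. Let $U_0$ be the interaction energy inside cells, which is always present. Divide each cell into $\lceil\sqrt3L/\ell\rceil^3\le27(L/\ell)^3$ equal cubes. In each of these $\phi\ge1$, so the Schwarz inequality gives
\begin{equation}\label{stab}
\sum_\Delta N_\Delta^2\le27(L/\ell)^3(2U_0+N).
\end{equation}

Call a bond $e=\{\Delta,\Delta'\}$ \emph{long} if its cells do not touch. A long bond carries no wall. Its interaction satisfies $0\le U_e\le\phi_eN_\Delta N_{\Delta'}$, where $\phi_e$ is the value of $\phi$ at the distance between the two cells.

Root $\cT$ at any cell, and let $d_\Delta$ be the number of children of $\Delta$. For a long bond $e\in\cT$ with parent $\Delta$ set
\[
\varrho_e=\frac{\kappa}{d_\Delta\phi_e},\qquad \kappa=\frac{(\ell/L)^3}{1080\,\tau^2}.
\]
If $\varrho_e>1$, give $U_e$ a complex coupling $\lambda_e$ with $|\lambda_e|\le\varrho_e$. The values $0$ and $1$ correspond to the bond being off and on. Let $\mathcal W=\sum\lambda_eU_e$ be the sum over these bonds, and let $U'\ge U_0$ be the rest of the potential. Using $N_\Delta N_{\Delta'}\le(N_\Delta^2+N_{\Delta'}^2)/2$ and (\ref{stab}), we get
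\begin{equation}\label{W}
|\mathcal W|\le\kappa\sum_\Delta N_\Delta^2\le\frac{2U_0+N}{40\tau^2}.
\end{equation}
Consequently $\Rea[z(U'+\mathcal W)]\ge-N/8$ whenever $\Rea z>1/4$ and $|z|<5\tau^2$.

By the Schwarz lemma, a function analytic in $|\lambda|\le\varrho$, with $\varrho>1$, satisfies $|f(1)-f(0)|\le(2/\varrho)\sup|f|$. For all other bonds of $\cT$ we use $|f(1)-f(0)|\le2\max|f|$; note that $2\le2/\varrho_e$ when $\varrho_e\le1$. The alternating sum over $\cT'\subset\cT$ is therefore at most $\Theta(\cT)$ times the supremum of a single term over the allowed couplings, where
\begin{equation}
\Theta(\cT)=\prod_{e\in\cT}\chi_e\prod_\Delta d_\Delta^{\,d_\Delta},\qquad
\chi_e=\begin{cases}2\phi_e/\kappa,& e\ \text{long},\\ 2,&\text{otherwise}.\end{cases}
\end{equation}

Since $n>3$, the long bonds at one cell satisfy $\sum\phi_e\le C(\ell/L)^n$. Their weights $\chi_e$ thus sum to at most $C\tau^2(\ell/L)^{n-3}$, which is at most $1$ for large $A$ by (\ref{L0}). Including the 26 touching cells, the sum of $\chi_e$ at one cell is at most $53$.

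There are at most $4^j$ plane rooted trees with $j$ vertices. Each rooted tree has $\prod d_\Delta!$ plane orderings, and $d^d/d!\le e^d$. Summing over all trees on $j$ cells with a fixed root gives
\begin{equation}\label{treesum}
\sum_\cT\Theta(\cT)\le(212\,e)^j .
\end{equation}

\subsection{Bound at complex times}

Write $\|\cdot\|_p$ for the Schatten norms on the $N$-fermion space, and let $K$ include the walls. H\"older's inequality and (\ref{W}) give, for every integer $P\ge1$,
\[
\big\|\big(e^{-zK/P}e^{-z(U'+\mathcal W)/P}\big)^P\big\|_2\le e^{N/8}\,\|e^{-zK/P}\|_{2P}^P\le e^{N/8}\,\|e^{-K/4}\|_2 .
\]
For real $z$ and real couplings, these products converge strongly to $e^{-z(K+U'+\mathcal W)}$. This is Kato's product formula for the form sum of two self-adjoint operators bounded below \cite{kato}. By Vitali's theorem they converge for all allowed complex $z$ and couplings, and the limit inherits the bound.

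The Dirichlet heat kernel is bounded by the free one, so the one-particle trace of $e^{-K/2}$, including spin, is at most $|X|L^3$. For fermions it follows that
\[
\|e^{-K/4}\|_2^2\le\frac{(|X|L^3)^N}{N!}\le e^{|X|}L^{3N}.
\]
Each source operator in (\ref{Xi}) has norm at most $e^N$. Hence
\begin{equation}\label{apriori}
|\Phi_N(\cT)|\le\cM_N:=\Theta(\cT)\,e^{|X|}(2e^3L^3)^N,\qquad x\in D'.
\end{equation}

\subsection{Bound for polymers with few particles}

Let $1\le N\le|X|/96$. First take $x\in[-\frac12,\frac12]$, so that the loop representation (\ref{FK}) applies to each term of $\Phi_N(\cT)$.

Suppose that some cell of $X$ is touched by no path. Then the integrand does not depend on the bonds of $\cT$ at that cell, and the alternating sum vanishes. We may therefore insert, in every term, the indicator that all cells are touched. We do this before introducing complex couplings.

A cube of half-side $L/3$ touches at most eight cells. The indicator is thus at most
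\[
\exp\Big[\theta\Big(\sum_iw(q_i)-\frac{|X|}8\Big)\Big],\qquad\theta=\gamma/2 .
\]
By (\ref{W}) the potential contributes a factor at most $e^{N/20}$, and the sources contribute at most $e^{2N}$. Drop the walls and the signs, keeping the base points in $X$. By Lemma~\ref{lem:loop}, the remaining sum over loops with $N$ strands in total is at most the coefficient of $y^N$ in
\[
\exp\Big(|X|L^3\sum_{j\ge1}y^je^{6\theta j}\Big).
\]
Evaluating at $y=e^{-6\theta}/(2L^3)$ bounds this coefficient by $e^{|X|}(2L^3e^{6\theta})^N$. Therefore
\[
|\Phi_N(\cT)|\le\cM_N\,e^{\theta(6N-|X|/8)}\le\cM_N\,e^{-\gamma|X|/32},\qquad x\in[-\tfrac12,\tfrac12].
\]

Now rescale $D'$ to the unit disc. Points of $D$ go to points with $1-|\xi|^2\ge1/(4\tau)$. Combining the last bound with (\ref{apriori}) through (\ref{twoconst}), and using $L\ge A\tau$, we obtain
\begin{equation}\label{few}
|\Phi_N(\cT)|\le2\cM_N\exp\Big(-\frac{\gamma|X|}{32\cdot72\,\tau}\Big)\le2\cM_Ne^{-10^{-6}A^2|X|},\qquad x\in D .
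\end{equation}

\subsection{Summation}

For $|\zeta|\le\zeta_*$ we have $2e^3L^3|\zeta|\le16e^3c$, which we take to be at most $1/2$. Use (\ref{apriori}) for $N>|X|/96$ and (\ref{few}) for the other $N$. This gives
\[
\sum_N|\zeta|^N|\Phi_N(\cT)|\le4\,\Theta(\cT)\,(e\eta)^{|X|},\qquad
\eta=\max\big\{(16e^3c)^{1/96},\ e^{-10^{-6}A^2}\big\}.
\]
Choose $A$ large and $c$ small so that $212\,e^3\eta\le1/5$. By (\ref{treesum}), for every cell $\Delta$,
\begin{equation}\label{KP}
\sum_{X\ni\Delta}|\Phi(X)|\,e^{|X|}\le4\sum_{j\ge1}5^{-j}=1 .
\end{equation}
The theorem of Koteck\'y and Preiss \cite{KP} states the following under condition (\ref{KP}). The partition function $\Xi$ is nonzero, $\ln\Xi$ is an absolutely convergent sum over clusters of polymers, and the clusters containing a given cell contribute at most $1$ in absolute value. Thus $\ln\Xi$ is analytic in the parameters, and $|\ln\Xi|\le|\Lambda|/L^3$. This proves (\ref{lnXi}).

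\section{Connected path integral Monte Carlo method}\label{app:mc}

\subsection{Sampling of one coefficient}

Take $L=L_0$ and $\psi(y)=\min\{1,(3L/|y|)^n\}$, so that $1\le\|\psi\|_1\le CL^3$. For a pair $e$ of loops, let $\Psi_e$ be the sum of $\psi$ over the separations of all pairs of anchors, one from each loop. We claim that
\begin{equation}\label{env}
1-e^{-V_e}\le\Psi_e .
\end{equation}
If two such anchors are closer than $3L$, then $\Psi_e\ge1$. Otherwise, points covered by two anchors at separation $y$ are at least $|y|/2$ apart. Since $b\phi(|y|/2)\le\psi(y)$, we then have $V_e\le\Psi_e$. This proves the claim.

One sample for (\ref{am}) is drawn as follows. No Markov chain is needed.
\begin{enumerate}
\item Choose one of the $2^{m-1}$ compositions $(j_1,\dots,j_p)$ of $m$ and one of the $2^p$ spin assignments, both uniformly.
\item Draw the loop shapes as independent Brownian bridges. Let $v_i$ be the number of anchors of loop $i$, and let $v=\sum v_i$.
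\item If $p\ge2$, draw the $p-2$ entries of a Pr\"ufer code independently with probabilities $v_i/v$. The resulting tree has probability $v^{2-p}\prod_iv_i^{\deg i-1}$.
\item For each edge $e=\{i,i'\}$, choose one anchor of each loop uniformly, and draw their separation with density $\psi/\|\psi\|_1$. The relative position of the two loops then has density $\Psi_e/(v_iv_{i'}\|\psi\|_1)$.
\end{enumerate}
Dividing the integrand of (\ref{am}) by the sampling density gives the unbiased estimator
\begin{equation}
Y_m=(-1)^{m-1}\frac{2^{m-1+p}}{p!}\,\|\psi\|_1^{p-1}v^{p-2}\prod_i\frac{v_i}{j_i(2\pi j_ib)^{3/2}}\cdot\frac{I_\cT\,O}{\prod_{e\in\cT}\Psi_e}.
\end{equation}
We have $|O|\le m^2$, $v^{p-2}/p!\le e^v$ and $\prod v_i\le e^v$. Together with (\ref{env}) this yields
\[
|Y_m|\le\overline Y_m:=m^24^m\|\psi\|_1^{m-1}\exp\Big(2\sum_iw(q_i)\Big).
\]
Lemma~\ref{lem:loop} with $\theta=4$ gives $\mathbb Ee^{4w}\le(2j)^{3/2}e^{24j}$ for a normalized bridge with $j$ strands. Hence
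\begin{equation}\label{var}
\big(\mathbb E\,\overline Y_m^{\,2}\big)^{1/2}\le C(CL^3)^{m-1}.
\end{equation}
This proves the absolute convergence of (\ref{am}). It also bounds the finite-volume coefficients at real $s,s'$ by the right side of (\ref{var}).

\subsection{Finite number of beads}

Put $M$ beads on each strand, with step $\delta=b/M$. Replace every time integral of $\phi$ by its left Riemann sum, and sample the positions at time $s$ in addition. Denote the resulting integrand and coefficient by $I^M_\cT$ and $a_m^M$. With anchors chosen among the beads, the procedure above uses finitely many random numbers, is unbiased for $a_m^M$, and satisfies (\ref{var}). We show that
\begin{equation}\label{bias}
|a_m-a_m^M|\le C\tau\,\delta^{1/20}(CL^3)^{m-1}.
\end{equation}
We may assume that $\delta$ is small, since otherwise (\ref{var}) suffices. For this comparison we sample with the anchors of the continuous paths. Their envelope $\prod\Psi_e$ bounds both $I_\cT$ and $I_\cT^M$.

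Call a sample \emph{bad} if some strand moves by more than $\delta^{0.45}$ within a step, or if two strands are within $\delta^{0.4}$ of each other at a bead time. The first event has probability at most $CmM\exp(-\delta^{-0.1}/C)$.

For the second event, note that the separation of two strands at a fixed time has a density bounded by $C$. Within one loop it is Gaussian with variance at least $b/2$ per coordinate. For different loops, condition on everything except the displacement along one tree edge on the path joining them; the density is then at most $1/\|\psi\|_1$. The second event thus has probability at most $Cm^2M\delta^{1.2}$. Altogether
\[
\mathbb P({\rm bad})\le Cm^2\tau\,\delta^{0.2}.
\]

In a sample that is not bad, every separation changes within a step by a relative amount at most $C\delta^{1/20}$. Since $\phi$ is a power, the same holds for every action $V_{ii'}$ under discretization. Each factor $1-e^{-V_e}$ then changes by at most $C\delta^{1/20}\Psi_e$. The product of the remaining exponentials changes by at most $C\delta^{1/20}$, because $Ve^{-V}\le1$ for $V\ge0$. Thus
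\[
|I_\cT-I_\cT^M|\le Cm\,\delta^{1/20}\prod_{e\in\cT}\Psi_e .
\]
On bad samples we use the Schwarz inequality and (\ref{var}). Absorbing factors of $m$ into $C^m$ gives (\ref{bias}).

\subsection{Proof of Theorem~\ref{thm:mc}}

The constants in (\ref{var}) and (\ref{bias}) do not depend on $c$. Decrease $c$, if necessary, so that $CL_0^3\zeta_*\le1/2$ for those constants. Then $\sum_{m\le m_*}\zeta^mY_m$ has root mean square at most $C\zeta$ and discretization bias at most $C\tau\delta^{1/20}\zeta$, whatever $m_*$ is.

(a) In (\ref{rep}) take $m_*=\lceil\log_2(C/\varepsilon)\rceil$ and $J=\lceil12\tau\ln(C/\varepsilon)\rceil$. The errors at the nodes are amplified by at most $\sum|c_l|\le7^J$. It therefore suffices to average $C\,49^J\varepsilon^{-2}$ independent samples at each node, with
\[
\delta\le\big(\varepsilon\,7^{-J}/C\tau\big)^{20}.
\]
The work per sample is polynomial in $m_*$ and $M$. Since $7^J\le\varepsilon^{-C\tau}$ and $\tau\le\varepsilon^{-\tau}$, the total work is at most $\varepsilon^{-C\tau}$.

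For $S_{t_*}$, draw $C\varepsilon^{-2}$ independent times from the density $(1-|t|/t_*)/t_*$. Average $t_*e^{-\ii\omega t}$ times the estimates of $F(t)$, computed with accuracy $\varepsilon/2$ in place of $\varepsilon$. The bound $|F(t)|\le2\zeta/c$ from Theorem~\ref{thm:main} controls the additional variance. The same samples serve for all $\omega$.

(b) Take $L_0$ at $\tau=1$, and $b=1$. The function $G_\Lambda(s,1-s)$ is meromorphic in $\zeta$, and by (\ref{var}) its Taylor series converges for $|\zeta|\le\zeta_*(0)$. Hence for real $0<s<1$ it is at most $C\zeta$ and has a thermodynamic limit.

For $\zeta>0$, the spectral representation of the connected correlation function has nonnegative weights. This gives
\[
|G_\Lambda(s,1-s)|\le G_\Lambda(\Rea s,1-\Rea s)\le C\zeta,\qquad0<\Rea s<1 .
\]
By Vitali's theorem the limit exists in the whole strip.

The map $\xi=\tan[\pi(s-\frac12)/2]$ sends the strip onto the unit disc and real points to real points. At $s=\frac12-\ii t$ it gives $1-|\xi|^2\ge e^{-\pi|t|}$. Apply (\ref{interp}) with $J=\lceil6e^{\pi|t|}\ln(C/\varepsilon)\rceil$. At each node truncate the series at $m_*=\lceil\log_2(C7^J/\varepsilon)\rceil$, and choose the number of samples and the step as in (a). The total work is at most $\varepsilon^{-C\exp(\pi|t|)}$. \hfill$\square$

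\end{document}
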